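\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nonlinear Waves Determine a Metric Graph up to Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the nonlinear Schr\"{o}dinger (NLS) equation with any power nonlinearity on an arbitrary
finite metric graph under weighted Kirchhoff conditions. The equation is driven and observed at a
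single point. We prove that two graphs give the same response if and only if they fold onto a
common graph. Hence, up to folding, the response determines the topology, the lengths, the weights,
and the nonlinear coefficients. Cycles, half-lines, and rationally dependent lengths are all
allowed. As a consequence, we classify the reflectionless graphs: the balance constraint under which
the NLS equation reduces to the homogeneous equation on the line is necessary as well as sufficient,
for every topology. Both statements are false for the linear equation, as we show with an unbalanced
Wheatstone bridge which does not reflect at any frequency. For the cubic equation, we also show that
no fixed order of perturbation theory is enough to determine the graph.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"{o}dinger (NLS) equation on a metric graph models waves in a network of thin
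waveguides. A basic question is how much of the network is felt by the waves sent into it.
Sometimes the branching is not felt at all. Sobirov, Matrasulov, Sabirov, Sawada, and Nakamura
\cite{Sob} found a constraint on the coefficients at a vertex under which the NLS equation reduces
to the homogeneous equation on the line, so that solitary waves cross the vertex with no reflection.
They also built trees and graphs with loops from such vertices. The constraint was later related
to transparent boundary conditions in \cite{YSEM}. Kairzhan and Pelinovsky \cite{KP} studied the
shifted states produced by this reduction on star graphs and showed that most of them are
spectrally unstable under perturbations which break the reduction. The drift of the remaining
states was established in \cite{KPG}.

These works leave the converse problem open. Can a more complicated graph be reflectionless
because the echoes from its different vertices cancel? More generally, when are two graphs
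indistinguishable for nonlinear waves?

For linear waves, such cancellations are common. Gutkin and Smilansky \cite{GS} recovered simple
graphs with rationally independent lengths from spectral or scattering data. Without assumptions of
this kind there are many different graphs with the same scattering data \cite{BSS,KFam,KS}, even
among trees \cite{PP}. In other inverse problems, nonlinear interactions are known to give more
information than the linearized equation, beginning with the work of Kurylev, Lassas, and
Uhlmann \cite{KLU}. On graphs, the closest result known to us is due to Avdonin, Lassas, Lu,
Nursultanov, and Oksanen \cite{ALLNO}. It concerns a semilinear wave equation on a tree, with
boundary data from which the tree can be found by the linear theory.

In this paper we solve the problem for all finite graphs with weighted Kirchhoff conditions and
all powers of the nonlinearity. The reduction of a balanced star graph to the line is an example
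of a \emph{folding}, a map which identifies edges in a way compatible with the Kirchhoff conditions.
We prove that foldings are the only source of ambiguity: \emph{two graphs have the same nonlinear
response at one point if and only if they fold onto a common graph}. No genericity is assumed.
In particular, a graph is reflectionless only if the constraint of \cite{Sob} holds at each of
its points.

The proof starts from higher-order linearization, as in \cite{KLU}. Since the power need not be an
integer, we linearize at a slowly growing wave without zeros rather than at the zero solution.
The main difficulty is that a Taylor coefficient of the response is a sum of many tree diagrams,
and that each diagram is seen only at frequencies which add up at every interaction. (Amplitudes
restricted in this way are familiar from the integrability test of \cite{ZS}.) We expand the diagrams
over the corners of their domains of integration, in the spirit of Brion's formula \cite{Brion},
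and single out one diagram by changing the signs of square roots. The geometry of the resonance
quadric then allows us to remove the restriction on the frequencies. The functions obtained in this
way can be multiplied, and their common level sets define the folding.

Section 2 sets up the equation and Section 3 introduces foldings. The main results are stated in
Section 4. The response is expanded in diagrams in Section 5, the diagrams are separated in
Section 6, and the folding is constructed in Section 7. Section 8 contains the proofs of the
corollaries and two examples which show that the full nonlinear response is needed.

\section{The NLS equation on a metric graph}

A \emph{network} $\Gamma$ is a connected metric graph with a finite, nonempty set of edges and
a marked vertex $o$. Each edge $e$ is a bounded interval or a half-line, and it carries a weight
$w_e>0$ and a nonlinear coefficient $\beta_e\in\R\setminus\{0\}$. Any finite set of points may be
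added to the vertices without changing the network.

A \emph{direction} $\eta$ at a point $x$ is a germ of an edge issuing from $x$. We write $w_\eta$
for its weight, $x+\ell\eta$ for the point at a small distance $\ell$ along it, and $W_x$ for the sum
of the weights of all directions at $x$. The space $L^2(\Gamma)$ is defined by the measure
$dm=w_e\,dx$. The space $H^1_\Gamma$ consists of the continuous functions which are in $H^1$ on each
edge, and $H^{-1}_\Gamma$ is its dual. The form $\int|u'|^2dm$ on $H^1_\Gamma$ defines the
self-adjoint operator $-\Delta$, with the Kirchhoff condition $\sum_\eta w_\eta\partial_\eta u=0$ at
every vertex.

We fix $p>0$ throughout the paper and consider the driven NLS equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u+\beta|u|^{2p}u=-f(t)\delta_o .
\end{equation}
The input $f$ only changes the Kirchhoff condition at $o$, which becomes
$\sum_\eta w_\eta\partial_\eta u=-f(t)$.

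\begin{remark}\label{rem-alpha}
The equation of \cite{KP}, with coefficients $\alpha_e$ in the nonlinearity and in the generalized
Kirchhoff conditions, takes this form with $u=\alpha_e^{1/p}\psi_e$, $w_e=\alpha_e^{-2/p}$,
$\beta=p+1$, and $f=0$. Here $w$ and $\beta$ are independent and $\beta$ may have either sign.
\end{remark}

For $\re\kappa>0$, let $R(\kappa)=(-\Delta+\kappa^2)^{-1}$, and let $G_\kappa(x,y)=G_\kappa(y,x)$ be its
kernel with respect to $dm$. By a \emph{path} we mean a path which turns back only at vertices.
A path $\gamma$ has length $|\gamma|$ and amplitude $c_\gamma$. The amplitude is the product of the
factors $2w_\eta/W_v-\delta_{\eta\eta'}$ over all passages through a vertex $v$, where the path arrives
along $\eta$ and leaves along $\eta'$. The following expansion is classical, see \cite{KPS}.

\begin{lemma}\label{lem-green}
If $\re\kappa$ is large, $y\in\Gamma$, and $x\neq y$ is not a vertex, then
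\begin{equation}\label{paths}
\kappa G_\kappa(x,y)=\frac1{W_y}\sum_{\gamma:\,y\to x}c_\gamma e^{-\kappa|\gamma|},
\qquad \sum_{|\gamma|\le R}(1+|c_\gamma|)\le Ce^{CR},
\end{equation}
and $|G_\kappa(x,y)|\le Ce^{-\re\kappa\dist(x,y)/2}$, where $C$ depends only on $\Gamma$.
For every $\kappa$ with $\re\kappa>0$ we have $|G_\kappa(x,y)|\le C_\kappa e^{-\re\kappa\dist(x,y)}$.
\end{lemma}

\begin{proof}
A path of length $R$ makes $O(R+1)$ passages through vertices. This gives the counting bound, the
convergence of the series, and the first estimate. The series has the required jump of derivatives
at $y$. At a vertex, each arriving wave together with the waves it generates is continuous and
satisfies the Kirchhoff condition. This proves (\ref{paths}).

For any $\kappa$ the kernel is bounded, since $R(\kappa)$ maps $H^{-1}_\Gamma$ to $H^1_\Gamma$. If $x$ is the
coordinate on a half-line, the kernel equals $e^{-\kappa x}G_\kappa(0,y)$ for $y$ off this half-line, and
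is a linear combination of $e^{-\kappa|x-y|}$ and $e^{-\kappa(x+y)}$ for $y$ on it. The last estimate follows.
\end{proof}

A \emph{solution} of (\ref{nls}) on $(-\infty,T]$ is required to be bounded in $H^1_\Gamma$, with
$\partial_tu$ bounded in $L^2(\Gamma)$. For $f\in C_c^\infty(\R)$, we denote by $u^f$ the solution which
vanishes for large negative $t$. It is unique by Gronwall's inequality in $L^2(\Gamma)$. We also need
inputs which grow exponentially from $t=-\infty$. For $\sigma>0$, set
$$
|f|_\sigma=\sup_{t\le0}e^{-\sigma t}\big(|f|+|f'|+|f''|\big),\qquad
\|u\|_\sigma=\sup_{t\le0}e^{-\sigma t}\big(\|u\|_{H^1}+\|\partial_tu\|_{L^2}\big).
$$

\begin{lemma}\label{lem-wp}
For every $\sigma>0$ there is $\rho>0$ such that, if $|f|_\sigma$ is small, equation (\ref{nls}) has a
unique solution on $(-\infty,0]$ with $\|u\|_\sigma\le\rho$. It vanishes as long as $f$ does, and
the map $f\mapsto u(t)\in L^2(\Gamma)$ is Lipschitz in the norm $|\cdot|_\sigma$. Moreover,
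$\|u-u_{\rm lin}\|_\sigma\le C|f|_\sigma^{2p+1}$, where $u_{\rm lin}$ solves the linear problem.
\end{lemma}

\begin{proof}
We use Kato's argument \cite{Kato}. The operator
$\mathcal Dh=i\int_{-\infty}^te^{i(t-t')\Delta}h(t')dt'$ commutes with $\partial_t$ and satisfies
$(1-\Delta)\mathcal Dh=(1+i\partial_t)\mathcal Dh+h$. Using this in $H^{-1}_\Gamma$ for
$u_{\rm lin}=\mathcal D(f\delta_o)$, and in $L^2(\Gamma)$ for the nonlinear term, we obtain
$$
\|u_{\rm lin}\|_\sigma\le C|f|_\sigma,\qquad \|\mathcal D(\beta|u|^{2p}u)\|_\sigma\le C\|u\|_\sigma^{2p+1}.
$$
The ball $\|u\|_\sigma\le\rho$ is complete in the metric $\sup_{t\le 0} e^{-\sigma t}\|u-v\|_{L^2}$.
Since $H^1_\Gamma\subset L^\infty$, the map $u\mapsto u_{\rm lin}+\mathcal D(\beta|u|^{2p}u)$ is a
contraction of this ball for small $\rho$ and $|f|_\sigma$. Iteration from $u=0$ gives all the claims.
\end{proof}

\begin{definition}\label{def-response}
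Let $\Gamma$ and $\Gamma'$ be networks, possibly equal. Points $x_*\in\Gamma$ and $y_*\in\Gamma'$
\emph{carry the same signal} if $u^f_\Gamma(t,x_*)=u^f_{\Gamma'}(t,y_*)$ for every $f\in C_c^\infty(\R)$,
as long as both solutions exist. The networks \emph{have the same response} if their marked
vertices $o$ and $o'$ carry the same signal.
\end{definition}

\section{Foldings of a metric graph}

The following notion is a metric version of the harmonic morphisms of graphs in \cite{Ura}.

\begin{definition}\label{def-fold}
A \emph{folding} of a network $\Gamma$ onto a network $Y$ is a continuous map $\pi:\Gamma\to Y$ such that:
\begin{enumerate}
\item[(a)] after adding finitely many vertices to both networks, $\pi$ maps each edge isometrically
onto an edge with the same coefficient $\beta$;
\item[(b)] $\pi^{-1}(o_Y)=\{o\}$ and $W_o=W_{o_Y}$;
\item[(c)] for every $x\in\Gamma$ and every direction $\tau$ at $\pi(x)$, the directions $\eta$ at $x$
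which are mapped to $\tau$ satisfy
\begin{equation}\label{harmonic}
\sum_{\eta\mapsto\tau}\frac{w_\eta}{W_x}=\frac{w_\tau}{W_{\pi(x)}}.
\end{equation}
\end{enumerate}
An injective folding is an \emph{isomorphism}. A network is \emph{irreducible} if all its foldings are
isomorphisms.
\end{definition}

\begin{lemma}\label{lem-fold}
A folding $\pi:\Gamma\to Y$ is onto, pushes $m_\Gamma$ forward to $m_Y$, and preserves the distance to
the marked vertex. The pull-back $h\mapsto h\circ\pi$ commutes with $R(\kappa)$ and maps
$G_\kappa(\cdot,o_Y)$ to $G_\kappa(\cdot,o)$. If $\pi':\Gamma'\to Y$ is also a folding and
$\pi(x_*)=\pi'(y_*)$, then $x_*$ and $y_*$ carry the same signal.
\end{lemma}

\begin{proof}
Summing (\ref{harmonic}) over a fibre, we see that the density of $\pi_*m_\Gamma$ with respect to $m_Y$
is the same on all edges at any vertex of $Y$. It equals $1$ at $o_Y$, hence everywhere. The map $\pi$
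does not increase distances. By (c), a shortest path from $\pi(x)$ to $o_Y$ lifts to a path from $x$,
which ends at $o$ by (b). Thus the distance to the marked vertex is preserved.

By (\ref{harmonic}), the Kirchhoff sum of $h\circ\pi$ at $x$ is $W_x/W_{\pi(x)}$ times that of $h$ at $\pi(x)$.
This proves the second statement. For the last one, cut off the nonlinearity above the suprema of
$|u^f_\Gamma|$ and $|u^f_{\Gamma'}|$. It becomes globally Lipschitz in $L^2$, so the integral equation has a
unique solution on each of the three networks. The solution on $Y$ pulls back to the other two.
\end{proof}

In particular, an isomorphism is an isometry which preserves $o$, $w$, and $\beta$.

\begin{remark}
Consider a star graph with constant $\beta$, weights $w_1=w_2+\dots+w_N$, and $o$ on the first edge.
Identifying the edges $2,\dots,N$ folds it onto the line. This is the homogenization in
\cite[Section 6]{KP} for one incoming edge. Similarly, a loop with constant $w$ and $\beta$ folds
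onto a terminal edge of half the length and twice the weight.
\end{remark}

\section{Main results on the nonlinear response}

Our main theorem is the converse of Lemma \ref{lem-fold}.

\begin{theorem}\label{thm-main}
Let $p>0$. Every network $\Gamma$ folds onto an irreducible network $\widehat\Gamma$, which is unique up
to isomorphism. For two networks $\Gamma$ and $\Gamma'$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ and $\Gamma'$ have the same response;
\item[(ii)] $\Gamma$ and $\Gamma'$ fold onto a common network;
\item[(iii)] $\widehat\Gamma$ and $\widehat{\Gamma'}$ are isomorphic.
\end{enumerate}
Furthermore, two points of $\Gamma$ carry the same signal if and only if they have the same image in
$\widehat\Gamma$.
\end{theorem}

\begin{remark}
The proof uses only small inputs. Condition (ii) does not involve $p$, so two networks with the
same response for one power have the same response for all powers.
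\end{remark}

Suppose now that a half-line of weight $1$ and coefficient $\beta_0$, the \emph{input lead}, is
attached at $o$. We call $\Gamma$ \emph{reflectionless} if it has the same response as the line with
$w=1$ and $\beta=\beta_0$. In other words, the rest of the network acts as a continuation of the lead.
Define the \emph{height} of $x$ to be $-\dist(o,x)$ on the input lead and $\dist(o,x)$ elsewhere.
A direction is \emph{incoming} if the height decreases along it and \emph{outgoing} otherwise.

\begin{corollary}\label{cor-refl}
A network with an input lead is reflectionless if and only if $\beta\equiv\beta_0$ and
\begin{equation}\label{balance}
\sum_{\eta\ {\rm incoming}}w_\eta=\sum_{\eta\ {\rm outgoing}}w_\eta\qquad\text{at every point of }\Gamma.
\end{equation}
\end{corollary}

By Remark \ref{rem-alpha}, condition (\ref{balance}) is the constraint
$\sum_{\rm in}\alpha_e^{-2/p}=\sum_{\rm out}\alpha_e^{-2/p}$ of \cite{KP,Sob}.
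Next, we call a network \emph{classical} if all its weights are equal to $1$.

\begin{corollary}\label{cor-classical}
Two classical networks with the same response are isomorphic if one of them is irreducible, or if both
of them are trees.
\end{corollary}

\begin{remark}
Theorem \ref{thm-main} and Corollary \ref{cor-refl} fail for the linear equation, by
Lemma \ref{lem-bridge} below. For $p=1$, Theorem \ref{thm-main} also fails if the response is replaced
by its Taylor polynomial of any fixed degree, by Lemma \ref{lem-order}.
\end{remark}

\section{Expansion of the response in tree diagrams}

In Sections 5--7 we assume that $\Gamma$ and $\Gamma'$ have the same response, which includes the case
$\Gamma'=\Gamma$. We work on the disjoint union $X=\Gamma\sqcup\Gamma'$ and write $\delta=\delta_o+\delta_{o'}$ and
$G_\kappa=R(\kappa)\delta$. The distance from $x$ to the marked vertex of its component is denoted by $|x|$.
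We fix points $x_*\in\Gamma$ and $y_*\in\Gamma'$ which carry the same signal, add them to the vertices, and set
$$
[F]:=F(x_*)-F(y_*),\qquad \omega:=e^{-i\pi/4}.
$$

\begin{lemma}\label{lem-linear}
If $f$ is smooth and $|f|_\sigma$ is small enough, the solution in Lemma \ref{lem-wp} satisfies $[u(t)]=0$.
Moreover, $[G_\kappa]=0$ and $G_\kappa(o)=G_\kappa(o')$ for $\re\kappa>0$, and $W_o=W_{o'}$.
\end{lemma}

\begin{proof}
Smooth cut-offs of $f$ converge to $f$ in $|\cdot|_{\sigma/2}$. The corresponding solutions converge in $L^2$
and are bounded in $H^1$, so they converge pointwise. For $f=\varepsilon e^{\sigma t}$ we have
$u_{\rm lin}=\varepsilon e^{\sigma t}G_\kappa$ with $\kappa=\omega\sqrt\sigma$. Letting $\varepsilon\to0$ gives
$[G_\kappa]=0$ on a ray, hence for all $\kappa$ by analyticity. The same applies to the pair $(o,o')$.
Finally, $\kappa G_\kappa(o)\to1/W_o$ as $\kappa\to+\infty$ by (\ref{paths}).
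\end{proof}

A \emph{diagram} is a finite rooted tree. To distinguish it from the network, we speak of its
\emph{nodes} and \emph{lines}. Each node has one upper line and at least one lower line. A \emph{leaf}
is a line with no node below it, the \emph{root} is the line with no node above it, and the other lines
are \emph{inner}. A node is \emph{branching} if it has at least two lower lines. Each node carries a
function $V$ on $X$, its coefficient, and each line $a$ carries a parameter $\kappa_a$ with
$\re\kappa_a>0$. We define
\begin{equation}\label{value}
F_a=G_{\kappa_a}\quad\text{if $a$ is a leaf},\qquad
F_a=R(\kappa_a)\Big(V\prod_bF_b\Big)\quad\text{otherwise},
\end{equation}
where $V$ and the lower lines $b$ belong to the node below $a$. The \emph{value} $F$ of the diagram is
the function attached to the root.

A diagram is \emph{labelled} if its leaves are numbered by $1,\dots,n$ and each line has a
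\emph{charge} $q_a=\pm1$. Let $S(a)$ be the set of numbers of the leaves at or below $a$.
For $\sigma=(\sigma_1,\dots,\sigma_n)\in(0,\infty)^n$, the \emph{resonant parameters} are
\begin{equation}\label{resonant}
\kappa_a=\omega^{q_a}\lambda_{S(a)},\qquad \lambda_S=\sqrt{\sigma_S},\qquad \sigma_S=\sum_{j\in S}\sigma_j .
\end{equation}
We write $(p)_l=p(p-1)\cdots(p-l+1)$ and $(p)_0=1$.

\begin{lemma}\label{lem-sum}
Fix $n\ge2$, $k\ge1$, and charges $q_1,\dots,q_n$ of the leaves, and give the root the charge $+1$.
There is a finite family of labelled diagrams, independent of $\sigma$, such that
\begin{equation}\label{sum}
\sum[F]=0\quad\text{at the resonant parameters, for every }\sigma\in(0,\infty)^n.
\end{equation}
Their coefficients are polynomials on each edge, and each diagram has at most $k$ branching nodes.
Those with $k$ branching nodes are exactly the labelled trees with $k$ nodes, all of them branching,
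each taken once. Their coefficients are
\begin{equation}\label{coefficient}
V=(p+1)_{l_+}(p)_{l_-}\,\beta,
\end{equation}
where $l_+$ lower lines have the charge of the upper line and $l_-$ have the opposite charge.
\end{lemma}

\begin{proof}
\emph{Step 1: A wave without zeros.} For $s>0$, let $g=G_{\omega s}/G_{\omega s}(o)$. This function solves
$g''=\kappa^2g$ with $\kappa=\omega s$, equals $1$ at the marked vertices, and satisfies the Kirchhoff condition at
the other vertices. Write it in terms of $\cosh\kappa x$ and $\kappa^{-1}\sinh\kappa x$ on the bounded edges
and $e^{-\kappa x}$ on the half-lines. The coefficients solve a finite linear system which is holomorphic
in $s$. At $s=0$, its only solution is $g\equiv1$, by the maximum principle. Hence $g$ is holomorphic
near $s=0$. For small $s>0$ it has no zeros, and $|g(x)|$ is comparable to $e^{-\re(\omega s)|x|}$.

\emph{Step 2: A convergent expansion.} Fix a small $s>0$ and take the input
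$$
f(t)=\varepsilon e^{s^2t}\Big(\frac1{G_{\omega s}(o)}+\sum_{j=1}^nz_je^{\sigma_jt}\Big),\qquad
\varepsilon>0,\quad z_j\in\C .
$$
We seek $u=\varepsilon e^{s^2t}U$ with $U=g(1+\phi)$, where $\phi=\sum_{\alpha\ne0}\phi_\alpha(x)\xi^\alpha$ is a
power series in the $2n+1$ variables
$$
\xi_0=\varepsilon^{2p}e^{2ps^2t},\qquad \xi_j^+=z_je^{\sigma_jt},\qquad \xi_j^-=\bar z_je^{\sigma_jt}.
$$
If $\xi^\alpha$ grows at the rate $\mu_\alpha>0$ and $\kappa_\alpha=\omega\sqrt{s^2+\mu_\alpha}$, then (\ref{nls}) becomes
\begin{equation}\label{fixed}
\phi_\alpha=g^{-1}R(\kappa_\alpha)\Big\{\sum_{j=1}^n\xi_j^+\delta
+\xi_0\,\beta g|g|^{2p}(1+\phi)^{p+1}(1+\bar\phi)^p\Big\}_\alpha ,
\end{equation}
where $\{\cdot\}_\alpha$ is the coefficient of $\xi^\alpha$. We have $\re\kappa_\alpha>\re(\omega s)$, and
$\re\kappa_\alpha\to\infty$ as $|\alpha|\to\infty$. By Lemma \ref{lem-green}, the functions $G_{\kappa_\alpha}/g$ are
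bounded and the operators $g^{-1}R(\kappa_\alpha)g$ are bounded on $L^\infty$, uniformly in $\alpha\ne0$.
For small $\rho_0$, the right-hand side of (\ref{fixed}) is therefore a contraction of the ball of radius
$1/2$ in the Banach algebra with norm $\sum\rho_0^{|\alpha|}\|\phi_\alpha\|_\infty$.

For small $\varepsilon$ and $z$, the resulting function $u$ solves (\ref{nls}), and $u$ and $\partial_tu$ are
$O(\varepsilon e^{s^2t})$ in $L^2$. The equation gives the same bound for $u$ in $H^1$. Thus $u$ is the solution
of Lemma \ref{lem-wp}, and by Lemma \ref{lem-linear} every Taylor coefficient of $[U]$ vanishes.

\emph{Step 3: Diagrams.} Let $U^+_{S,m}$ and $U^-_{S,m}$ be the coefficients of
$\xi_0^m\prod_{j\in S}\xi_j^{q_j}$ in $U$ and $\bar U$, and put $B^\pm=\sum_mU^\pm_{\emptyset,m}\xi_0^m$.
For $S\neq\emptyset$ and $m=0$, the only nonzero coefficients are $U^{q_j}_{\{j\},0}=G_\kappa$ with
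$\kappa=\omega^{q_j}\sqrt{\sigma_j+s^2}$. For $S\ne\emptyset$ and $m\ge1$, equation (\ref{fixed}) and its conjugate give
\begin{equation}\label{recursion}
U^q_{S,m}=R\Big(\omega^q\sqrt{\sigma_S+(1+2pm)s^2}\Big)\sum V\prod_{h=1}^lU^{q(h)}_{S_h,m_h}.
\end{equation}
The sum runs over the unordered partitions of $S$ into $l\ge1$ nonempty sets $S_h$, all charges $q(h)$,
and all $m_h\ge0$ with $m_0:=m-1-\sum m_h\ge0$. Here $V$ is the coefficient of $\xi_0^{m_0}$ in
$$
(p+1)_{l_+}(p)_{l_-}\,\beta\,(B^q)^{p+1-l_+}(B^{-q})^{p-l_-},
$$
and $l_\pm$ is the number of $h$ with $q(h)=\pm q$. Iterating (\ref{recursion}), we write
$U^+_{\{1,\dots,n\},k}$ as a finite sum of diagrams. Each node uses at least one power of $\xi_0$. Hence there
are at most $k$ branching nodes, and if there are $k$, then there are no other nodes and $m_0=0$ at all of
them. Since $g=1$ at $s=0$, the coefficients in that case reduce to (\ref{coefficient}) at $s=0$.

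\emph{Step 4: The constant term in $s$.} Let $\mathcal C$ be the algebra of functions of $(x,s)$ with the
following two properties. On each bounded edge, they are meromorphic near $s=0$ with values in the
continuous functions, and their Laurent coefficients are polynomials in $x$. On each half-line, they are
finite sums of terms $c(s)x^je^{-\gamma sx}$, with $c$ meromorphic near $0$ and $\gamma\in\C$.
By Step 1, $\mathcal C$ contains all real powers of $g$ and $\bar g$, continued from $s>0$.

If $h\in\mathcal C$ is in $L^2$ for small $s>0$ and $\re\gamma_0>0$, then $R(\gamma_0s)h\in\mathcal C$. Indeed, a
particular solution in $\mathcal C$ is found by variation of constants on the bounded edges and by undetermined
coefficients on the half-lines. The vertex conditions then form a finite linear system whose matrix is
holomorphic in $s$ and invertible for $s>0$. By induction on $m$ in (\ref{fixed}), all
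$U^\pm_{\emptyset,m}$ belong to $\mathcal C$, and hence so do all $V$.

Fix $\sigma$. By Lemma \ref{lem-green} and the Neumann series, the leaves and the resolvents in
(\ref{recursion}) are holomorphic near $s=0$ in the spaces $e^{-c|x|}L^\infty$, for all small $c\ge0$.
Multiplication by $V$ is meromorphic near $s=0$ as an operator from such a space to one with a smaller $c$.
Thus every diagram is meromorphic in $s$ and may be expanded term by term. Expanding a resolvent in $s^2$
produces powers of $R(\omega^q\lambda_S)$, which amounts to inserting non-branching nodes with constant
coefficients. The coefficient of $s^0$ in the identity $[U^+_{\{1,\dots,n\},k}]=0$ is (\ref{sum}).
\end{proof}

\section{Separation of the tree diagrams}

We call a diagram \emph{basic} if each node has the coefficient $\beta$ and exactly three lower lines,
at least one of which is a leaf. A single line is also a basic diagram. The next lemma is the central
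step of the proof.

\begin{lemma}\label{lem-key}
The value of every basic diagram satisfies $[F]=0$ for all parameters with $\re\kappa_a>0$.
\end{lemma}

For a single line this is Lemma \ref{lem-linear}. So we fix a basic diagram with $k\ge1$ nodes, number its
$n=2k+1$ leaves, and \emph{mark} one leaf at each node. We choose charges $q$ from the root downwards: the
root has charge $+1$, and $l_+=2$, $l_-=1$ at each node. The constant in (\ref{coefficient}) is then
$(p+1)p^2\ne0$. Let $q'$ denote any choice of charges which agrees with $q$ on the leaves and on the root,
and let $\kappa^{q'}$ be its resonant parameters (\ref{resonant}).

Let $\K$ be the field generated over $\C(\sigma_1,\dots,\sigma_n)$ by all $\lambda_S$ with $S\ne\emptyset$. The linear
forms $\sigma_S$ are pairwise non-proportional, so no product of distinct ones is a square. Therefore the
products of distinct $\lambda_S$ form a basis of $\K$ over $\C(\sigma_1,\dots,\sigma_n)$. For each $S$ there is an
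automorphism $J_S$ of $\K$ which changes the sign of $\lambda_S$ and fixes the other generators.

Let $\bL=(L_1,\dots,L_k)$ denote a collection of vectors indexed by the lines, where $L_j$ has entries $\pm1$ on
the four lines at the $j$-th node, the entry $+1$ on the marked leaf of this node, and zeros elsewhere. We set
$$
\Pi_\bL(\kappa)=\prod_{j=1}^k\frac1{L_j\cdot\kappa}.
$$

\begin{lemma}\label{lem-indep}
If $\sum_{q',\bL}c(q',\bL)\Pi_\bL(\kappa^{q'})=0$ in $\K$ with complex constants $c(q',\bL)$, then
$c(q,\bL)=0$ for every $\bL$.
\end{lemma}

\begin{proof}
We first show that the reciprocals of the sixteen forms
\begin{equation}\label{forms}
z_1\pm z_2\pm z_3\pm z_4,\qquad z_1\pm z_2\pm z_3\pm iz_4
\end{equation}
are linearly independent on the irreducible cone $z_1^2+z_2^2=z_3^2+z_4^2$ in $\C^4$. On the kernel of a form
of the second kind, the quadratic form $z_1^2+z_2^2-z_3^2-z_4^2$ is nondegenerate. The corresponding section of
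the cone is thus irreducible and lies in no other hyperplane. It contains a point where the other fifteen
forms are nonzero, so this form cannot occur in a linear relation. For the forms of the first kind, put
$$
z_1+z_3=1,\qquad z_1-z_3=v_1v_2,\qquad z_4-z_2=v_1,\qquad z_4+z_2=v_2 .
$$
Up to sign, the eight forms become $v_1(v_2\pm1)$, $v_2(v_1\pm1)$, $v_1\pm1$, and $v_2\pm1$. Their reciprocals
are distinct products of one of the functions $1$, $1/v_1$, $1/(v_1\pm1)$ with one of the functions
$1$, $1/v_2$, $1/(v_2\pm1)$. Hence they are independent.

Now clear the denominators in the given relation and expand it in the basis of $\K$. We see that it holds
for all complex numbers $\lambda_{S(a)}$ which satisfy $\lambda_{S(a)}^2=\sum_b\lambda_{S(b)}^2$ at each node, as long as
no denominator vanishes. Take a node whose three lower lines are leaves, and let $a$ be its upper line. Let
$z_1,z_2$ be the parameters of the two leaves of charge $q_a$, let $z_3$ be that of the third leaf, and let
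$z_4=\omega^{q_a}\lambda_{S(a)}$. The constraint at this node is the cone above. The denominators at this node are,
up to sign, the forms (\ref{forms}), those of the first kind corresponding to $q'_a=q_a$.

The variables $z_1,z_2,z_3$ occur at no other node. Fix the remaining variables generically. By homogeneity,
the sixteen reciprocals stay independent when $z_4\ne0$ is fixed, so the factor multiplying each of them vanishes.
For $q'_a=q_a$ this gives eight relations of the original type for the diagram with this node removed, in
which $a$ is a leaf. Induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-key}]
\emph{Step 1: Expansion over corners.} Consider any diagram whose coefficients are polynomials on each edge,
and let all $\re\kappa_a$ be large. Insert (\ref{paths}) for each line. Then $[F]\prod_a\kappa_a$ becomes a sum of terms
\begin{equation}\label{term}
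c\int_EP(x)\,e^{-\kappa\cdot\ell(x)}dx .
\end{equation}
Here $E$ is a product of edges, one for each node, $P$ is the product of the coefficients, and $\ell_a(x)\ge0$ is
the length of the path chosen for the line $a$. For a leaf or the root, $\ell_a={\rm const}\pm x_j$. For an inner
line, $\ell_a={\rm const}\pm x_i\pm x_j$, or $\ell_a=|x_i-x_j|$ if the path meets no vertex.

Split $E$ according to the order of the variables which lie on a common edge, and integrate successively.
Since $\sum_a\ell_a(x)$ grows linearly at infinity, there are no contributions from infinity. The integral in
(\ref{term}) is therefore a sum, over the corners $x$ of $E$, of $e^{-\kappa\cdot\ell(x)}$ times a polynomial in the
reciprocals of nonzero linear forms in $\kappa$. These factors depend only on $E$, $P$, and the slopes of $\ell$, so
only finitely many of them occur. By (\ref{paths}), the sum of $1+|c|$ over the terms with $\min_E|\ell|\le R$ is at
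most $Ce^{CR}$. For our basic diagram we obtain
\begin{equation}\label{Phi}
\Phi(\kappa):=[F]\prod_a\kappa_a=\sum_{\bd\ge0}r_\bd(\kappa)e^{-\bd\cdot\kappa},
\end{equation}
with rational functions $r_\bd$ and a locally finite set of vectors $\bd$.

\emph{Step 2: Each exponential vanishes separately.} We make the same computation for all diagrams in
(\ref{sum}). In doing so, we first substitute $\kappa_a=\omega^{q_a}\lambda_{S(a)}$, with the charges of the diagram
in question, and regard the $\lambda_S$ as independent variables. Then (\ref{sum}) takes the form
\begin{equation}\label{dirichlet}
\sum_DA_D(\lambda)e^{-D\cdot\lambda}=0,
\end{equation}
where $D=(D_S)$ runs over a locally finite set of vectors with entries in the closed sector $|\arg z|\le\pi/4$.
If $S$ is not among the sets $S(a)$ of a diagram, this diagram contributes only to exponents with $D_S=0$, and
its contribution to $A_D$ does not contain $\lambda_S$.

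The functions $\lambda_S$ are linearly independent. Hence, for almost every $\sigma$, no denominator vanishes and the
numbers $D\cdot\lambda$ are distinct. Fix such a $\sigma$, replace $\lambda$ by $r\lambda$, and let $r\to+\infty$. Each
$A_D(r\lambda)$ is a polynomial in $1/r$. Suppose that they are not all zero. Among the nonzero ones, keep the finitely
many with the least value of $\re D\cdot\lambda$, and then keep the dominant power of $r$. By the bounds in Step 1,
the remaining terms are of smaller order. Thus (\ref{dirichlet}) says that a nonzero trigonometric polynomial in $r$
tends to zero, which is impossible. We conclude that
\begin{equation}\label{AD}
A_D=0\quad\text{in }\K\quad\text{for every }D .
\end{equation}

\emph{Step 3: Symmetrization.} For the basic diagram, $P$ is constant in each term (\ref{term}). Let $\nu$ be the
sum of the images of the measures $cP\,dx$ under the maps $\ell$. It is a locally finite signed measure, it is
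carried by the open positive orthant, and its Laplace transform is $\Phi$. Let $\theta$ range over all changes of
sign of the coordinates which correspond to inner lines, and set
$$
\nu^{\rm sym}=\sum_\theta\theta_*\nu,\qquad r^{\rm sym}_\bd(\kappa)=\sum_\theta r_{\theta\bd}(\theta\kappa),
$$
where $r_\bd=0$ if $\bd$ does not occur in (\ref{Phi}). After summation over $\theta$, the length $|x_i-x_j|$ may be
replaced by $x_i-x_j$, so that all maps become affine. We use the length $t_j$ of the marked leaf as the coordinate at
the $j$-th node. Then $\nu^{\rm sym}$ is a locally finite sum of multiples of images of Lebesgue measure on boxes in
$[0,\infty)^k$ under maps
\begin{equation}\label{affine}
t\mapsto \bd_0+t_1L_1+\dots+t_kL_k,
\end{equation}
where $\bd_0$ vanishes on the marked leaves.

The indicator of a box is, almost everywhere, the alternating sum of the indicators of the orthants
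$b+[0,\infty)^k$ over its corners $b$. Let $N(\bL,\bd)$ be the total coefficient of the orthants with directions $\bL$
whose corner is sent to $\bd$. This is a finite sum, and the pair $(\bL,\bd)$ determines $b$ and $\bd_0$. For fixed
$(\bL,\bd_0)$, the total density of the boxes is thus
\begin{equation}\label{density}
\sum_bN\Big(\bL,\bd_0+\sum_jb_jL_j\Big)\mathbf 1_{b+[0,\infty)^k}(t),
\end{equation}
and this sum is locally finite. We claim that
\begin{equation}\label{corner}
r^{\rm sym}_\bd(\kappa)=\sum_\bL N(\bL,\bd)\,\Pi_\bL(\kappa).
\end{equation}
It is enough to check this for the contribution of one term (\ref{term}). Take generic real $\kappa$ whose components on
the marked leaves are positive and much larger than the absolute values of the others. Then the integral converges
at every $\theta\kappa$, and the formula of Step 1 remains valid. On the other hand, an orthant has the Laplace transform
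$\Pi_\bL(\kappa)e^{-\bd\cdot\kappa}$. We obtain two finite expansions of the same function on an open set, and (\ref{corner})
follows because distinct exponentials are independent over the rational functions.

\emph{Step 4: Removal of the other diagrams.} Fix $\bd\ge0$. Define $D$ by $D_{S(a)}=\omega^{q_a}d_a$ on the lines of the
basic diagram and by $D_S=0$ for all other sets. Let $Z$ be the collection of the sets $S(a)$ for which $a$ is inner
and $d_a=0$. Apply $\prod_{S\in Z}(1-J_S)$ to (\ref{AD}).

A diagram which contributes to $A_D$ contains every set with $D_S\ne0$, and its contribution is annihilated unless it
also contains every set in $Z$. So a surviving diagram contains the sets of the root and of all inner lines of the basic
diagram. These are $k$ distinct sets with more than one element, and each of them requires its own branching node.
By Lemma \ref{lem-sum}, a surviving diagram is therefore the same tree as the basic one, with charges $q'$ which can
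differ from $q$ only on the lines corresponding to $Z$.

Its contribution to $A_D$ is a constant $c_{q'}$ times $r_\bd(\kappa^{q'})/\prod_a\lambda_{S(a)}$, and $c_q\ne0$.
The denominator is odd in each $\lambda_{S(a)}$, and $\theta\bd\ge0$ only if $\theta$ changes no signs outside $Z$. Hence
$$
\sum_{q'}c_{q'}\,r^{\rm sym}_\bd(\kappa^{q'})=0\quad\text{in }\K .
$$
By (\ref{corner}) and Lemma \ref{lem-indep}, we have $N(\bL,\bd)=0$ for all $\bL$, so that $r^{\rm sym}_\bd\equiv0$ for
$\bd\ge0$. Since $r^{\rm sym}_{\theta\bd}(\kappa)=r^{\rm sym}_\bd(\theta\kappa)$, all functions $r^{\rm sym}_\bd$ vanish.
Another use of (\ref{corner}) and Lemma \ref{lem-indep} shows that all numbers $N(\bL,\bd)$ vanish.

By (\ref{density}), it follows that $\nu^{\rm sym}=0$. But $\nu$ is the restriction of $\nu^{\rm sym}$ to the open positive
orthant. Therefore $\Phi=0$ for large $\re\kappa_a$, and by analyticity for all $\re\kappa_a>0$.
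\end{proof}

\section{Construction of the folding}

Let $\F$ be the real linear span of the values of all basic diagrams with positive parameters. Its elements are
continuous, bounded, and square integrable, and they are exponential polynomials on each edge. Put $G=G_1$.
By the definition of a basic diagram,
\begin{equation}\label{closed}
F,H\in\F,\quad\kappa>0\qquad\Longrightarrow\qquad R(\kappa)(\beta GFH)\in\F .
\end{equation}
For $x,y\in X$, we write $x\sim y$ if $F(x)=F(y)$ for all $F\in\F$. By Lemma \ref{lem-key}, points which carry the
same signal are equivalent. In particular, $o\sim o'$.

The function $G$ is positive by the maximum principle. Hence it is strictly convex on each edge, and by the Kirchhoff
condition it has no local maximum except at $o$ and $o'$. It also decays at infinity. It follows that every equivalence
class is finite and that the class of $o$ is $\{o,o'\}$.

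The \emph{type} $\tau$ of a direction $\eta$ at $x$ consists of its coefficient $\beta_\tau$ and of the germs
$F_\tau(\ell)=F(x+\ell\eta)$ at $\ell=0$ for all $F\in\F$. Let $\mu_x(\tau)$ be the sum of $w_\eta/W_x$ over the directions
of type $\tau$ at $x$.

\begin{lemma}\label{lem-types}
If $x\sim y$, then $\mu_x(\tau)=\mu_y(\tau)$ for every type $\tau$.
\end{lemma}

\begin{proof}
Let $F\in\F$, $b=\beta GF$, and $j\ge1$. By (\ref{closed}), the function
$$
R(\kappa)\,b\,\big(\kappa_1^2R(\kappa_1)\,b\big)^{j-1}F
$$
belongs to $\F$, where $b$ acts by multiplication. As $\kappa_1\to\infty$, it converges to $R(\kappa)(b^jF)$ in $H^1$.
Thus $R(\kappa)(b^jF)$ takes the same value at $x$ and at $y$, for all $\kappa>0$.

By (\ref{paths}), for large $\kappa$ the number $\kappa R(\kappa)(b^jF)(x)$ is the Laplace transform of an exponentially
bounded function of the path length $\ell$. For small $\ell$, this function equals
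$\sum_\tau\mu_x(\tau)F_\tau(\ell)b_\tau(\ell)^j$, where $b_\tau=\beta_\tau G_\tau F_\tau$. By uniqueness of the Laplace transform,
\begin{equation}\label{vandermonde}
\sum_\tau\big(\mu_x(\tau)-\mu_y(\tau)\big)F_\tau(\ell)\,b_\tau(\ell)^j=0,\qquad j\ge1,
\end{equation}
for $\ell$ in an interval $(0,\ell_0)$ which does not depend on $j$.

Let $\tau\ne\tau'$ be two of the finitely many types present at $x$ or $y$. The functions $F$ with $b_\tau\equiv b_{\tau'}$ form
a proper subspace of $\F$. Otherwise, the choice $F=G$ at $\ell=0$ would give $\beta_\tau=\beta_{\tau'}$, then $G_\tau=G_{\tau'}$ by
positivity, and then $F_\tau=F_{\tau'}$ for all $F$. So we can choose $F$ with $F(x)\ne0$ for which the analytic germs $b_\tau$
are pairwise distinct. For small $\ell>0$, the numbers $b_\tau(\ell)$ are distinct and nonzero, and (\ref{vandermonde}) is a
Vandermonde system. The claim follows.
\end{proof}

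\begin{lemma}\label{lem-quotient}
The quotient $Y=X/\!\sim$ is a network, and the projection $\pi:X\to Y$ restricts to foldings of $\Gamma$ and of $\Gamma'$
onto $Y$.
\end{lemma}

\begin{proof}
Add to the vertices all points which are equivalent to a vertex or to a zero of $G'$. The new vertex set is finite and is
a union of classes. The function $G$ is strictly monotone on each new edge.

Let $x\sim y$ be interior points of edges $e$ and $e'$. By Lemma \ref{lem-types}, the directions in which $G$ increases at $x$
and at $y$ have the same type. Hence $\beta_e=\beta_{e'}$, and the local isometry which matches these directions preserves all
$F\in\F$. By analyticity, this remains true until one of the two points reaches a vertex, and then the other one reaches a
vertex too. Thus $\sim$ identifies $e$ with $e'$ isometrically. It does not identify two points of the same edge, since $G$ is
monotone there. Therefore $Y$ is a finite metric graph with a coefficient $\beta$ on each edge. It is connected because
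$o\sim o'$, and we mark the vertex $\pi(o)$. By Lemma \ref{lem-types}, the directions at $v=\pi(x)$ correspond to the types
present at $x$, and $\mu(\tau):=\mu_x(\tau)>0$ does not depend on the choice of $x$ in $\pi^{-1}(v)$.

For an edge of $Y$, let $w$ and $w'$ be the total weights of its preimages in $\Gamma$ and in $\Gamma'$. For a direction $\tau$ at
a vertex $v$ we have
\begin{equation}\label{weights}
w_\tau=\mu(\tau)\sum_{x\in\Gamma,\ \pi(x)=v}W_x,\qquad w'_\tau=\mu(\tau)\sum_{x\in\Gamma',\ \pi(x)=v}W_x .
\end{equation}
The ratio $w/(w+w')$ is thus the same on all edges at $v$. It equals $1/2$ at $\pi(o)$, because $W_o=W_{o'}$. Since $Y$ is
connected, $w=w'>0$ on every edge. With these weights, (\ref{weights}) gives (\ref{harmonic}) and condition (b) of
Definition \ref{def-fold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Lemma \ref{lem-quotient} shows that (i) implies (ii), and Lemma \ref{lem-fold} gives the converse.

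Take $\Gamma'=\Gamma$ in Lemma \ref{lem-quotient} and call the quotient $\widehat\Gamma$. By Lemma \ref{lem-fold}, the values of
basic diagrams are pulled back by every folding. Hence those of $\widehat\Gamma$ separate its points, and for the same reason
every folding of $\widehat\Gamma$ is injective. So $\widehat\Gamma$ is irreducible. Two irreducible networks with the same response
fold onto a common network and are therefore isomorphic. By Lemma \ref{lem-fold}, a folding does not change the response to
small inputs, and only such inputs were used above. This gives the uniqueness of $\widehat\Gamma$ and shows that (i) implies (iii).
Clearly (iii) implies (ii).

Finally, two points of $\Gamma$ which carry the same signal have the same image in $\widehat\Gamma$ by Lemma \ref{lem-key}.
The converse is part of Lemma \ref{lem-fold}.
\end{proof}

\section{Homogenization of a metric graph and examples}

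\begin{proof}[Proof of Corollary \ref{cor-refl}]
The line folds onto the half-line of weight $2$ marked at its endpoint. This half-line is irreducible, since foldings preserve
the distance to the marked vertex. By Theorem \ref{thm-main}, $\Gamma$ is reflectionless if and only if it folds onto this
half-line, and the folding can only be $x\mapsto\dist(o,x)$. For this map, condition (b) of Definition \ref{def-fold} is
(\ref{balance}) at $o$, and condition (c) is (\ref{balance}) at the other points. When these hold, the distance is monotone on
each edge, and condition (a) reduces to $\beta\equiv\beta_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-classical}]
If $\Gamma$ is irreducible, then $\Gamma'$ folds onto it. Since the folding preserves the measure and all weights equal $1$, each
edge has one preimage. Each preimage of a vertex has a direction over every direction at that vertex, so it is unique as well.
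The folding is thus an isomorphism.

Next, let a classical tree fold onto $Y$. The number of directions at $o$ over a direction $\tau$ is $w_\tau$. At a point $x\ne o$
there is exactly one direction towards $o$. It lies over the only direction $\tau_0$ at $\pi(x)$ which points towards $o_Y$.
By (\ref{harmonic}), the number of directions at $x$ over $\tau$ is $w_\tau/w_{\tau_0}$. Hence $Y$ determines the tree, step by
step from $o$, and the claim follows from Theorem \ref{thm-main}.
\end{proof}

The first example shows that linear echoes can cancel at all frequencies at once. Fix $\vartheta\in(0,1)$ with $\vartheta\ne1/2$,
and take vertices $o,v,v_1,v_2$. Attach a half-line of weight $1$ to each of $o$ and $v$. Give the edges $ov_1$ and $v_2v$ the
weight $\vartheta$ and the edges $ov_2$ and $v_1v$ the weight $1-\vartheta$, all four of length $1$. Finally, join $v_1$ to $v_2$ by
an edge of length $2$ and weight $\gamma=(2\vartheta-1)^2$. Let $\beta$ be constant.

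\begin{lemma}\label{lem-bridge}
This Wheatstone bridge has the same response as the line for the linear Schr\"{o}dinger equation. It is not reflectionless for
the NLS equation with any $p>0$.
\end{lemma}

\begin{proof}
Write ${\rm ch}=\cosh\kappa$ and ${\rm sh}=\sinh\kappa$. Solve $h''=\kappa^2h$ on the bounded edges with $h(o)=1$ and $h(v)=\pm1$.
The Kirchhoff conditions at $v_1$ and $v_2$ give $h(v_2)=\pm h(v_1)$, where, for the two signs respectively,
$$
h(v_1)=\frac{\rm ch}{{\rm ch}^2+\gamma\,{\rm sh}^2},\qquad h(v_1)=\frac{2\vartheta-1}{(1+\gamma)\,{\rm ch}} .
$$
The sum of $-\kappa^{-1}w_\eta\partial_\eta h$ over the two bounded edges at $o$ equals, respectively,
$$
M_+=\frac{(1+\gamma)\,{\rm ch}\,{\rm sh}}{{\rm ch}^2+\gamma\,{\rm sh}^2},\qquad
M_-=\frac{{\rm ch}^2+\gamma\,{\rm sh}^2}{(1+\gamma)\,{\rm ch}\,{\rm sh}} .
$$
Thus $M_+M_-=1$. Now combine the two solutions so that $h(o)=1$ and the Kirchhoff condition holds at $v$, with a decaying
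exponential on the half-line there. With $M=(M_++M_-)/2$, the same sum at $o$ becomes
$$
M-\frac{(M_+-M_-)^2}{4(M+1)}=\frac{M_+M_-+M}{M+1}=1 .
$$
Hence $G_\kappa(o,o)=1/(2\kappa)$, as on the line. This function determines the linear response by the Laplace transform in $t$.
On the other hand, (\ref{balance}) fails at the midpoint of the edge $v_1v_2$, so Corollary \ref{cor-refl} applies.
\end{proof}

The second example shows that diagrams of arbitrarily large size are needed.

\begin{lemma}\label{lem-order}
Let $p=1$. For every $n\ge1$ there are networks $\Gamma$ and $\Gamma'$ with different responses such that
$u^{\varepsilon f}_\Gamma(t,o)-u^{\varepsilon f}_{\Gamma'}(t,o')=O(\varepsilon^{n+1})$ as $\varepsilon\to0$, for all $f\in C_c^\infty(\R)$ and $t\in\R$.
\end{lemma}

\begin{proof}
Let $\varrho$ be a positive measure on $(0,1)$ with finite support. For each $\vartheta$ in the support, join $o$ to a second vertex
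$v$ by a branch of two edges of length $1$, with the weights $\vartheta\varrho(\{\vartheta\})$ and $(1-\vartheta)\varrho(\{\vartheta\})$.
Let $\beta=1$. We build $\Gamma$ and $\Gamma'$ from two measures with different supports, each of more than $n$ points, and with equal
moments up to order $n+1$. To find them, take the positive and negative parts of a nonzero signed measure on $n+3$ points which
annihilates the polynomials of degree $n+1$, and add a common measure on $n+1$ other points.

The points at distance $1$ from $o$ are the midpoints of the branches, and $\vartheta$ is the fraction of the weight there which
points towards $o$. A folding preserves the set of these fractions. By Theorem \ref{thm-main}, the responses are different.

On a branch, let $h_1(\vartheta,x)$ and $h_2(\vartheta,x)$ be the restrictions of a function $h$ to the two edges, with $x\in[0,1]$
measured from $o$ and from $v$. For $1\le m\le n$, let $P_m$ be the closed subspace of $L^2(\Gamma\sqcup\Gamma')$ in which $h_1$ and $h_2$ are
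polynomials in $\vartheta$ of degree at most $m$, the same on both networks, and $h_1-h_2$ has degree at most $m-1$.

The space $P_m$ is invariant under $R(\kappa)$. Indeed, solve the resolvent equation on $\Gamma$ with the right-hand side in $P_m$, and
call the solution $h$. The functions $\vartheta h_1+(1-\vartheta)h_2$ and $h_1-h_2$ solve boundary-value problems on $[0,1]$ with the
Neumann and the Dirichlet condition at $x=1$, respectively. The operators do not depend on $\vartheta$, and the data have degrees at
most $m$ and $m-1$. So $h$ has the required degrees. The Kirchhoff conditions at $o$ and $v$ involve only moments up to order $m+1$,
so the same polynomials solve the problem on $\Gamma'$. The same argument shows that $G_\kappa\in P_1$.

Consequently $P_m$ is invariant under $e^{it\Delta}$. It is also invariant under conjugation, and products of bounded elements of $P_m$
and $P_l$ lie in $P_{m+l}$ when $m+l\le n$. For $p=1$, the map in the proof of Lemma \ref{lem-wp} is a bounded polynomial in the norm
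$\|\cdot\|_\sigma$, so $u^{\varepsilon f}$ is analytic in $\varepsilon$. By induction, its coefficient of order $m\le n$ lies in $P_m$ and is
continuous. For such a function, the polynomial $h_1(\vartheta,0)$ is constant on more than $n$ points. Hence it is constant, and the
values at $o$ and $o'$ agree.
\end{proof}

\begin{remark}
Two questions remain open. Corollary \ref{cor-refl} assumes the absence of reflection for all small inputs, and we do not know whether
the reflectionless passage of one solitary wave already forces (\ref{balance}) on an arbitrary graph. Also, our proof relies on the exact
exponentials in (\ref{paths}), so it does not cover linear potentials or $\delta$-interactions at the vertices.
\end{remark}

\end{document}
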